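# A short construction of $(\alpha,\beta)$-quasi-greedy bases for all countable ordinals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Beanland, Chu, Schlumprecht and Zsák constructed, for countable ordinals $\beta\le\alpha+1$, quasi-greedy bases that are $\mathcal S_\alpha$- but not $\mathcal S_{\alpha+1}$-unconditional, and $\mathcal S_\beta$- but not $\mathcal S_{\beta+1}$-democratic. We give a short, self-contained proof using a single construction. It needs no relation between $\alpha$ and $\beta$, so it also settles the case $\beta\ge\alpha+2$, which they left open.

## 1. Introduction

Let $(e_i)$ be a normalized Schauder basis of a real or complex Banach space. For $x=\sum_i x_ie_i$ and a finite set $A\subset\mathbb N$, write $P_Ax=\sum_{i\in A}x_ie_i$ and $1_A=\sum_{i\in A}e_i$. The set $A$ is *greedy* for $x$ if $|x_i|\ge|x_j|$ whenever $i\in A$ and $j\notin A$. Let $\mathcal S_\gamma$ be the Schreier family of order $\gamma$, defined in Section 2. The basis is

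- *quasi-greedy* if $\|P_Ax\|\le C\|x\|$ whenever $A$ is greedy for $x$;
- *$\mathcal S_\gamma$-unconditional* if $\|P_Ax\|\le C\|x\|$ for all $x$ and all $A\in\mathcal S_\gamma$;
- *$\mathcal S_\gamma$-democratic* if $\|1_A\|\le C\|1_B\|$ for all $A\in\mathcal S_\gamma$ and all finite $B$ with $|A|\le|B|$.

In each case $C$ is some fixed constant. A quasi-greedy basis is *$(\alpha,\beta)$-quasi-greedy* if it is $\mathcal S_\alpha$- but not $\mathcal S_{\alpha+1}$-unconditional, and $\mathcal S_\beta$- but not $\mathcal S_{\beta+1}$-democratic.

### Previous results

Beanland and Chu [3] asked whether such bases exist for every pair of countable ordinals. They treated the pairs $(0,0)$, $(\infty,\beta)$ and $(\alpha,\infty)$, where $\infty$ stands for full unconditionality or full democracy. Beanland, Chu, Schlumprecht and Zsák [4] treated the remaining pairs with $\beta\le\alpha+1$ and posed the range $\beta\ge\alpha+2$ as an open problem. To our knowledge, theirs is the best previous result and its only proof.

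### What is new

**Theorem.** *For all countable ordinals $\alpha$ and $\beta$, there is a Banach space, over either scalar field, with a normalized monotone Schauder basis that is*

1. *quasi-greedy with constant $4$;*
2. *$\mathcal S_\alpha$-unconditional with constant $3$, but not $\mathcal S_{\alpha+1}$-unconditional;*
3. *$\mathcal S_\beta$-democratic with constant $2$, but not $\mathcal S_{\beta+1}$-democratic.*

The proof in [4] uses three constructions, for $\beta=\alpha+1$, $\beta=\alpha$ and $\beta<\alpha$. The hardest, $\beta=\alpha+1$, first designs concave gauge functions from the growth of maximal Schreier intervals. It then compares four seminorms with these gauges through a series of combinatorial estimates.

We instead choose a weight first and make its weighted $\ell_2$-norm invariant under permutations. The resulting norm of $1_A$ depends only on $|A|$, so no gauge has to be designed and no growth rate of Schreier sets has to be estimated. Making the later weights small keeps this function of $|A|$ nearly constant for as long as we like. This is why $\beta$ can be arbitrary.

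Several ingredients have earlier sources. The lemma in Section 2 is a standard consequence of the repeated averages construction [1, 2], and we prove it directly. Our norm and the splitting used to prove quasi-greediness are modelled on an example of Konyagin and Temlyakov [7]. See [6] for Lorentz versions of that example, and [5] for conditional bases adapted to weights. From [4] we take the ideas of spreading that example over repeated averages and of destroying democracy by a weighted $\ell_1$-seminorm on separate blocks. No result of these papers is assumed in the proof.

## 2. Weights that are small on Schreier sets

For subsets of $\mathbb N$, the notation $E<F$ means that every element of $E$ is less than every element of $F$. The notations $N<E$ and $N\le E$ are read in the same way.

We use the Schreier families of [4].

- $\mathcal S_0$ consists of the sets with at most one element.
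- $\mathcal S_{\gamma+1}$ consists of $\emptyset$ and the unions $E_1\cup\dots\cup E_m$ of nonempty members of $\mathcal S_\gamma$ with $m\le E_1<\dots<E_m$.
- For a limit ordinal $\gamma$, one fixes ordinals $\gamma_N<\gamma$ increasing to $\gamma$ with $\mathcal S_{\gamma_1}\subset\mathcal S_{\gamma_2}\subset\cdots$. Then $E\in\mathcal S_\gamma$ if and only if $N\le E\in\mathcal S_{\gamma_N+1}$ for some $N$.

Each family contains all singletons and is closed under taking subsets. For a successor $\gamma=\delta+1$, put $\gamma_N=\delta$ for all $N$. The definitions give, for every $\gamma>0$ and $N\in\mathbb N$:

**(S1)** If $N\le E\in\mathcal S_{\gamma_N+1}$, then $E\in\mathcal S_\gamma$.

**(S2)** If $A\in\mathcal S_\gamma$ and $\min A\le N$, then $A$ is a union of at most $N$ members of $\mathcal S_{\gamma_N}$.

A *weight* is a sequence $\mu=(\mu_i)$ of nonnegative numbers. We write $\mu(A)=\sum_{i\in A}\mu_i$.

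**Lemma.** *Let $\gamma<\omega_1$, $N\in\mathbb N$ and $M,\varepsilon>0$. There is a weight $\mu$, nonincreasing on its support $F$, such that*
$$N<F\in\mathcal S_{\gamma+1},\qquad \mu(F)=M,\qquad \mu(A)\le\varepsilon\ \text{ for all }A\in\mathcal S_\gamma .$$
*In particular, $\mu_i\le\varepsilon$ for all $i$.*

*Proof.* We use induction on $\gamma$. Fix an integer $m\ge\max\{N,2M/\varepsilon\}$. If $\gamma=0$, put $\mu_i=M/m$ on $F=\{m+1,\dots,2m\}$.

Let $\gamma>0$ and put $N_1=m$. For $j=1,\dots,m$ in turn, choose $\varepsilon_j\in(0,1/(mN_j)]$ smaller than all nonzero entries of the weights $\mu^1,\dots,\mu^{j-1}$ already chosen. The inductive hypothesis gives a weight $\mu^j$, nonincreasing on its support $F_j$, with
$$N_j<F_j\in\mathcal S_{\gamma_{N_j}+1},\qquad \mu^j(F_j)=1,\qquad \mu^j(A)\le\varepsilon_j\ \text{ for all }A\in\mathcal S_{\gamma_{N_j}}.$$
Put $N_{j+1}=\max F_j$ and continue.

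Let $\mu=\frac Mm\sum_{j=1}^m\mu^j$. It has mass $M$ and is nonincreasing on its support $F=F_1\cup\dots\cup F_m$. By (S1), each $F_j$ lies in $\mathcal S_\gamma$. Since $m<F_1<\dots<F_m$, we get $N<F\in\mathcal S_{\gamma+1}$.

Suppose that $A\in\mathcal S_\gamma$ meets $F$, and let $F_k$ be the first block it meets. For $j>k$ we have $\min A\le N_j$, so (S2) gives $\mu^j(A)\le N_j\varepsilon_j\le1/m$. As $\mu^k(A)\le1$, it follows that $\mu(A)\le 2M/m\le\varepsilon$. ∎

## 3. The space

Fix $\alpha,\beta<\omega_1$. We choose finite sets $G_1<H_1<G_2<H_2<\cdots$, a weight $w$ with support $G=\bigcup_nG_n$, and a weight $v$ with support $\bigcup_nH_n$, such that for all $n$:

**(W1)** $G_n\in\mathcal S_{\alpha+1}$, $\ w(G_1\cup\dots\cup G_n)=n!$, and $w(A)\le2$ for all $A\in\mathcal S_\alpha$.

**(W2)** $H_n\in\mathcal S_{\beta+1}$, $\ v(H_n)=n!$, and $v(A)\le1$ for all $A\in\mathcal S_\beta$.

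**(W3)** $w$ is nonincreasing on $G$, and $w_i\le1/|H_n|$ for $i>\max G_n$.

To do so, start with $G_1=\{1\}$ and $w_1=1$. Given $G_n$, obtain $H_n>G_n$ and the values of $v$ on it from the Lemma with $\gamma=\beta$, $M=n!$ and $\varepsilon=2^{-n}$. Then obtain $G_{n+1}>H_n$ and the values of $w$ on it from the Lemma with
$$\gamma=\alpha,\qquad M=(n+1)!-n!,\qquad \varepsilon=\min\Big\{2^{-n},\ \frac1{|H_n|},\ \min_{i\in G_n}w_i\Big\}.$$
Since $\sum_n2^{-n}=1$, all three properties hold.

Put $W_i=w_1+\dots+w_i$ and $a_i=W_i^{-1/2}$, so that $1=a_1\ge a_2\ge\cdots$ and $a_i\to0$. For $x\in c_{00}$, define
$$\rho(x)=\sup_\pi\Big(\sum_i w_{\pi(i)}|x_i|^2\Big)^{1/2},\qquad \sigma(x)=\sup_k\Big|\sum_{i\le k}w_ia_ix_i\Big|,\qquad \tau(x)=\sum_iv_i|x_i|,$$
where $\pi$ runs over the permutations of $\mathbb N$. Let $X$ be the completion of $c_{00}$ under the norm
$$\|x\|=\max\{\rho(x),\sigma(x),\tau(x)\}.$$
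(With $w\equiv1$ and $v\equiv0$, this would be the example of [7].)

All $w_i$, $v_i$ and $a_i$ are at most $1$, and $w_1=1$. Hence $\|e_i\|=1$ and $\max_i|x_i|\le\rho(x)\le\|x\|$. No coordinate projection increases $\rho$ or $\tau$, and no projection onto an initial interval increases $\sigma$. Thus $(e_i)$ is a normalized monotone Schauder basis of $X$.

We need one estimate. For every finite set $E$,
$$\sigma(P_Ex)\le 2\sqrt{w(E)}\,\max_{i\in E}|x_i|, \tag{1}$$
where an empty maximum is $0$. Indeed, let $s_i=w(E\cap[1,i])$, so that $s_0=0$ and $s_i\le W_i$. For $i\in E$,
$$w_ia_i=\frac{s_i-s_{i-1}}{\sqrt{W_i}}\le2\big(\sqrt{s_i}-\sqrt{s_{i-1}}\big).$$
Summing gives $\sum_{i\in E}w_ia_i\le2\sqrt{w(E)}$, which implies (1).

## 4. Proof of the Theorem

In Steps 1 and 2 we may assume that $x\in c_{00}$ and $\|x\|\le1$. Indeed, replacing $x$ by $P_{[1,k]}x$ with $k\ge\max A$ leaves $P_Ax$ unchanged, keeps $A$ greedy if it was, and does not increase the norm. Since $\rho(P_Ax)\le1$ and $\tau(P_Ax)\le1$, only $\sigma(P_Ax)$ needs to be estimated.

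### Step 1. The basis is quasi-greedy

Let $A\ne\emptyset$ be greedy for $x$, and put $t=\min_{i\in A}|x_i|$. If $t=0$, then $P_Ax=x$, so assume $t>0$.

The set $I=\{i:a_i>t\}=\{i:W_i<t^{-2}\}$ is a finite, possibly empty, initial interval, and $w(I)\le t^{-2}$. On $I\setminus A$ we have $|x_i|\le t$. On $A\setminus I$ we have $a_i\le t\le|x_i|$. Using (1) for the middle term, we get
$$
\begin{aligned}
\sigma(P_Ax)&\le\sigma(P_Ix)+\sigma(P_{I\setminus A}x)+\sigma(P_{A\setminus I}x)\\
&\le \sigma(x)+2t\sqrt{w(I)}+\sum_iw_i|x_i|^2\ \le\ 1+2+1 .
\end{aligned}
$$

### Step 2. The basis is $\mathcal S_\alpha$-unconditional

If $A\in\mathcal S_\alpha$, then (1) and (W1) give $\sigma(P_Ax)\le2\sqrt2<3$.

### Step 3. The basis is not $\mathcal S_{\alpha+1}$-unconditional

For $n\ge2$, put $L_n=\sum_{i\in G_n}w_ia_i^2=\sum_{i\in G_n}w_i/W_i$. For $i\ge2$ we have $w_i\le1\le W_{i-1}$, and so $W_i\le2W_{i-1}$. By (W1),
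$$\log n=\sum_{i\in G_n}\log\frac{W_i}{W_{i-1}}\le\sum_{i\in G_n}\frac{w_i}{W_{i-1}}\le2L_n .$$
Thus $L_n\to\infty$.

Write $G_n=\{i_1<\dots<i_r\}$ and put
$$x=\sum_{k=1}^r(-1)^{k-1}a_{i_k}e_{i_k},\qquad A=\{i_k:k\text{ odd}\}.$$
Then $A\in\mathcal S_{\alpha+1}$ and $\tau(x)=0$. The numbers $w_ia_i^2$ are nonincreasing on $G_n$ and at most $1$. Their alternating partial sums therefore lie in $[0,1]$, and the odd-numbered terms carry at least half of their total. That is,
$$\sigma(x)\le1,\qquad \sigma(P_Ax)\ge L_n/2 .$$

To bound $\rho(x)$, fix a permutation $\pi$ and split the sum $\sum_{i\in G_n}w_{\pi(i)}a_i^2$ in two.

- The terms with $\pi(i)<i_1$ contribute at most $W_{i_1}a_{i_1}^2=1$.
- The other terms use weights $w_j$ with distinct indices $j\ge i_1$. By (W3), the $r$ largest such weights are $w_{i_1}\ge\dots\ge w_{i_r}$. Since also $a_{i_1}\ge\dots\ge a_{i_r}$, the rearrangement inequality bounds their contribution by $L_n$.

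Hence $\|x\|\le\sqrt{1+L_n}$, and
$$\frac{\|P_Ax\|}{\|x\|}\ge\frac{L_n}{2\sqrt{1+L_n}}\longrightarrow\infty .$$

### Step 4. The basis is $\mathcal S_\beta$-democratic

For $k\ge1$, let $\Phi(k)=\sup\{w(E):|E|=k\}$. This function is nondecreasing and at least $1$. For every nonempty finite set $A$, the definition of $\rho$ gives $\rho(1_A)=\sqrt{\Phi(|A|)}$. Together with (1), this yields
$$\max\Big\{\sqrt{\Phi(|A|)},\,v(A)\Big\}\ \le\ \|1_A\|\ \le\ \max\Big\{2\sqrt{\Phi(|A|)},\,v(A)\Big\}. \tag{2}$$
If $A\in\mathcal S_\beta$, then $v(A)\le1$ by (W2). So for every finite $B$ with $|B|\ge|A|$,
$$\|1_A\|\le2\sqrt{\Phi(|A|)}\le2\sqrt{\Phi(|B|)}\le2\|1_B\| .$$

### Step 5. The basis is not $\mathcal S_{\beta+1}$-democratic

The weights $w_i$ with $i\le\max G_n$ sum to $n!$, and each later one is at most $1/|H_n|$ by (W3). Therefore $\Phi(|H_n|)\le n!+1$.

Choose $B_n\subset G$ with $|B_n|=|H_n|$. Then $v(B_n)=0$, so (2) and (W2) give
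$$\frac{\|1_{H_n}\|}{\|1_{B_n}\|}\ge\frac{n!}{2\sqrt{n!+1}}\longrightarrow\infty .$$
Since $H_n\in\mathcal S_{\beta+1}$, the proof is complete. ∎

## 5. Two remarks

**The value $\infty$.** The construction also recovers the boundary cases from [3]. If $\sigma$ is omitted from the norm, the basis is $1$-unconditional and Steps 4 and 5 are unchanged, so it is $(\infty,\beta)$-quasi-greedy. If $\tau$ is omitted instead, Steps 1–3 are unchanged and (2) holds without the terms $v(A)$. The basis is then democratic, hence $(\alpha,\infty)$-quasi-greedy.

**Disjoint democracy.** In [3], democracy is tested only on disjoint pairs of sets. The sets $H_n$ and $B_n$ in Step 5 are disjoint, so the Theorem holds for that definition as well.
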